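\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{algorithm}{Algorithm}[section]

\newcommand{\dt}{{\Delta t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tn}[1]{{|\!|\!| #1 |\!|\!|}}
\DeclareMathOperator{\curl}{curl}

\title{Unconditional and optimal long time accuracy of IMEX-FEM data assimilation schemes for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linearly implicit BDF finite element schemes for the 2D and 3D Navier-Stokes equations with continuous data assimilation. For velocities of degree $k$ and BDF order $m$, we prove that the $L^2$ error decays exponentially, from any starting values and for every time step size, to the optimal level $h^{k+1}+\dt^m$. This holds for the usual schemes when $m\le2$, and for $3\le m\le6$ when the convecting velocity is truncated. The long time $H^1$ error is also optimal. For divergence-free elements, the constant in the $L^2$ estimate contains no negative power of the viscosity. When the data are averages over the cells of a sufficiently coarser mesh, it is independent of the nudging parameter, which may be infinite. We also show that such independence is false under the standard hypotheses on the interpolant alone: for a common choice of elements and data, strong nudging costs a full order of accuracy.
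\end{abstract}

\section{Introduction}

A forecast of a fluid flow needs an initial state, and in practice that state is known only through measurements much coarser than the computational mesh. Data assimilation (DA) compensates by feeding the measurements into the simulation as it runs. Accounts of the classical filtering and variational methods can be found in \cite{Kalnay,LSZ}.

Continuous data assimilation, due to Azouani, Olson, and Titi \cite{AOT}, does this through a feedback term. Let $u,p$ solve the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
and suppose that only an interpolant $I_Hu$ of resolution $H$ is observed. One then solves
\begin{equation}\label{cda}
v_t+v\cdot\nabla v-\nu\Delta v+\nabla q+\mu I_H(v-u)=f,\qquad \nabla\cdot v=0,\qquad v|_{\partial\Omega}=0,
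\end{equation}
from an arbitrary initial state. For small $H$ and a suitable nudging parameter $\mu$, the difference $v-u$ decays exponentially. Discretization errors for \eqref{cda} should therefore not accumulate in time.

This was confirmed for spectral Galerkin methods in 2D by Mondaini and Titi \cite{MT}, and with Euler time stepping by Ibdah, Mondaini, and Titi \cite{IMT}. Our starting point is the paper of Larios, Rebholz, and Zerfas \cite{LRZ}. For an implicit/explicit (IMEX) BDF2 scheme with finite elements of degree $k$, they proved a long time $L^2$ error bound of order $h^k+\dt^2$. Their theorem restricts the time step, takes $H$ proportional to $h$, and bounds $\mu$ from above.

Garc\'ia-Archilla, Novo, and Titi \cite{GNT} and Garc\'ia-Archilla and Novo \cite{GN} removed the upper bound on $\mu$, using a symmetrized nudging term. They obtain order $h^{k+1}$ with a constant that grows like $\mu^{1/2}$ and contains negative powers of $\nu$, or order $h^k$ with a constant free of such powers. Their BDF2 results restrict the time step. Diegel, Li, and Rebholz \cite{DLR} gave a bound of order $h^{k+1}+\dt^2$ that is independent of $\mu$. It is for divergence-free elements, restricts the time step, and assumes $I_HI_h=I_H$, where $I_h$ is the nodal interpolant of the fine mesh. This assumption excludes local averages and modal data. A related compatibility condition is used by Yushutin \cite{Yu}. We also mention the study of the limit $\mu\to\infty$ at the PDE level in \cite{CFMV}, the modular BDF2 scheme of \cite{Yang}, and the analysis of IMEX-BDF schemes up to order six, without DA, in \cite{DLM}.

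These works suggest the following question. Is the scheme optimally accurate for all $\dt$ and all large $\mu$, with a constant independent of $\mu$ and $\nu$? We answer it here. On a convex domain, and under conditions of the same form as in \cite{LRZ} that $\mu$ be large and $H$ small, we prove
\begin{equation}\label{intro}
\|u(t^n)-v_h^n\|\le C\big(r^{-n/2}E_0+h^{k+1}+\dt^m\big),
\end{equation}
where $r>1$, $E_0$ is the starting error, and $m$ is the BDF order. More precisely:
\begin{itemize}
\item Neither $\dt$ nor the starting values are restricted. For $m\le2$ the schemes are those of \cite{LRZ} and \cite{GN,DLR} (Theorem \ref{main}). For $3\le m\le6$, the remaining zero-stable BDF methods, we truncate the convecting velocity (Theorem \ref{high}).
\item For divergence-free elements, $C$ involves neither the pressure nor a negative power of $\nu$.
\item $C$ is independent of $\mu$, up to and including $\mu=\infty$, if the data can be lifted stably to the discrete space. We prove that such a lifting exists for cell averages and for Stokes modes when $h\le cH$ (Theorem \ref{lift}).
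\item Without a lifting, $C$ can grow like $(\mu H^2/\nu)^{1/2}$, and this is sharp. For quadratic Scott-Vogelius elements and averages over the macro-elements, large $\mu$ reduces the order from $h^3$ to $h^2$ (Theorem \ref{lock}). So for general $I_H$ the answer to the question is no.
\item When $C$ is independent of $\mu$, the long time $H^1$ error is $O(h^k+\dt^m)$, again for all $\dt$ and uniformly in $\mu$ (Theorem \ref{H1}). Accuracy in stronger norms was proposed as a problem in \cite{LRZ}.
\end{itemize}
Estimate \eqref{intro} assumes that $u_t,p_t$ are as smooth in space as $u,p$. With only the regularity assumed in \cite{LRZ}, we prove it with an extra factor of order at most $|\log h|^{1/2}$ on $h^{k+1}$. As in all the finite element work above, the regularity of $u$ is a hypothesis.

Section 2 collects notation and a stability lemma for linear BDF recurrences. Section 3 treats the first and second order schemes, and section 4 the orders three to six. Section 5 contains the $H^1$ estimate. Section 6 verifies the lifting condition for standard data and gives the counterexample.

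\section{Notation and Preliminaries}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a convex polygon or polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\Omega)$. Set
\[
X=H^1_0(\Omega)^d,\quad Q=L^2_0(\Omega),\quad V=\{v\in X:\nabla\cdot v=0\},\quad N(v)=\|v\|_{L^\infty}+\|\nabla v\|_{L^3}.
\]
With a grad-div parameter $\gamma\ge0$, define
\begin{align*}
a(v,\chi)&=\nu(\nabla v,\nabla\chi)+\gamma(\nabla\cdot v,\nabla\cdot\chi),\\
b(w,v,\chi)&=\tfrac12(w\cdot\nabla v,\chi)-\tfrac12(w\cdot\nabla\chi,v)=(w\cdot\nabla v,\chi)+\tfrac12((\nabla\cdot w)v,\chi).
\end{align*}
On $X$ we have $(\nu+\gamma)\|\nabla\cdot v\|^2\le a(v,v)\le(\nu+\gamma)\|\nabla v\|^2$.

\begin{lemma}
For $w,v,\chi\in X$,
\begin{align}
|b(w,v,\chi)|&\le CN(v)\min\{\|w\|\|\nabla\chi\|,\ \|\nabla w\|\|\chi\|\},\label{b1}\\
|b(w,v,\chi)|&\le\tfrac12\|w\|_{L^\infty}(\|\nabla v\|\|\chi\|+\|v\|\|\nabla\chi\|),\label{b2}\\
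|b(w,v,\chi)|&\le C\|\nabla w\|\|\nabla v\|\|\nabla\chi\|,\label{b3}\\
|b(w,v,\chi)|&\le\|w\|_{L^\infty}\min\{\|v\|\|\nabla\chi\|,\ \|\nabla v\|\|\chi\|\}\quad\text{if }w\in V.\label{b4}
\end{align}
\end{lemma}
\begin{proof}
Apply H\"older's inequality and the embedding $X\subset L^6$ to the two expressions for $b$. For \eqref{b4}, use $b(w,v,\chi)=(w\cdot\nabla v,\chi)=-(w\cdot\nabla\chi,v)$.
\end{proof}

\subsection{Discretization preliminaries}

Let $\tau_h$ be a shape regular, quasi-uniform simplicial mesh of width $h\le1$. Let $(X_h,Q_h)\subset(X,Q)$ be a uniformly inf-sup stable Taylor-Hood or Scott-Vogelius pair with velocity degree $k\ge2$, and let $V_h\subset X_h$ be the discretely divergence-free subspace. The $L^2$ projection onto $V_h$ is $P_h$. Linear functionals on $V_h$ are identified with elements of $V_h$ through $(\cdot,\cdot)$. For Scott-Vogelius elements $V_h\subset V$, so the grad-div term and the pressure drop out of all equations tested on $V_h$. \emph{For these elements, $\gamma$ and $p$ are to be replaced by zero in every estimate.}

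Inserting the nodal interpolant and using inverse inequalities gives, for $u\in X\cap H^{k+1}$ and any $w\in X_h$,
\begin{equation}\label{inv}
h\|\nabla(u-w)\|+h^{3/2}N(u-w)\le C\big(\|u-w\|+h^{k+1}\|u\|_{k+1}\big).
\end{equation}
The Stokes projection $R_h(u,p)\in V_h$ of $(u,p)\in V\times Q$ is defined by
\[
a(u-R_h(u,p),\chi)=(p,\nabla\cdot\chi)\qquad\forall\chi\in V_h.
\]
We write $R_h^0u$ for this projection when $\gamma=0$ and $p=0$, and put
\[
|(u,p)|_k=(1+\gamma/\nu)^{3/2}\big(\|u\|_{k+1}+(\nu+\gamma)^{-1}\|p\|_k\big).
\]
For Scott-Vogelius elements this is just $\|u\|_{k+1}$. The next lemma is standard \cite{GR}. We recall the proof to exhibit the dependence on $\nu$ and $\gamma$.

\begin{lemma}\label{stokes}
For $u\in V$,
\[
(1+\gamma/\nu)^{1/2}\|u-R_h(u,p)\|\le Ch^{k+1}|(u,p)|_k,\qquad\|u-R_h^0u\|\le Ch\|\nabla u\|.
\]
\end{lemma}
\begin{proof}
Let $\xi=u-R_h(u,p)$ and $W=\|u\|_{k+1}+(\nu+\gamma)^{-1}\|p\|_k$. The energy argument gives $a(\xi,\xi)\le C(\nu+\gamma)h^{2k}W^2$. Let $(z,\pi)\in V\times Q$ solve $-\nu\Delta z+\nabla\pi=\xi$. By convexity, $\nu\|z\|_2+\|\pi\|_1\le C\|\xi\|$ \cite{KO,Dauge}. With best approximations $z_h\in V_h$ and $p_h,\pi_h\in Q_h$,
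\[
\|\xi\|^2=a(\xi,z-z_h)+(p-p_h,\nabla\cdot(z_h-z))-(\pi-\pi_h,\nabla\cdot\xi),
\]
and each term is at most $C(1+\gamma/\nu)h^{k+1}W\|\xi\|$. If $\gamma=0$ and $p=0$, the same identity gives $\|\xi\|\le Ch\|\nabla\xi\|\le Ch\|\nabla u\|$.
\end{proof}

\subsection{Data assimilation preliminaries}

The interpolant is a linear map $I_H:V+V_h\to L^2(\Omega)^d$ with the usual properties
\begin{equation}\label{interp}
\|v-I_Hv\|\le C_IH\|\nabla v\|,\qquad\|I_Hv\|\le C_I\|v\|.
\end{equation}
Define
\[
\mu_H=\frac{\nu}{C_I^2H^2},\qquad\lambda=\frac14\min\{\mu,\mu_H\}.
\]
We allow both the original nudging term of \cite{LRZ} and the symmetrized term of \cite{GNT,GN,DLR}:
\[
\text{(O)}\quad a_\mu(v,\chi)=\mu(I_Hv,\chi),\ \ 0<\mu\le2\mu_H;\qquad\quad
\text{(S)}\quad a_\mu(v,\chi)=\mu(I_Hv,I_H\chi),\ \ \mu>0.
\]
If $I_H$ is an $L^2$-orthogonal projection, the two terms coincide, and so the original term is covered for every $\mu$. For general $I_H$ it needs an upper bound on $\mu$; see Remark \ref{singular}.

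Let $\cL$ and $\cS$ be the operators on $V_h$ given by the symmetric and the skew-symmetric part of $a+a_\mu$. Thus $\cS=0$ in case (S). Put
\[
\tn{\chi}^2=(\cL\chi,\chi)=a(\chi,\chi)+a_\mu(\chi,\chi),\qquad\tn{g}_*=\|\cL^{-1/2}g\|.
\]

\begin{lemma}
For $\phi,\chi\in V_h$ and $v\in V+V_h$,
\begin{gather}
\lambda\|\chi\|^2\le\tn{\chi}^2,\qquad a(\chi,\chi)\le4\tn{\chi}^2,\qquad|a_\mu(v,\chi)|\le2\mu^{1/2}\|I_Hv\|\,\tn{\chi},\label{coer}\\
\tn{\cS\phi}_*\le4(\mu/\mu_H)^{1/2}\tn{\phi},\qquad\|\cS\phi\|\le C\lambda\|\phi\|.\label{skew}
\end{gather}
\end{lemma}
\begin{proof}
In case (S), use $\|\chi\|^2\le2\|I_H\chi\|^2+2C_I^2H^2\|\nabla\chi\|^2$. In case (O),
\[
\mu|(\phi-I_H\phi,\chi)|\le(\mu/\mu_H)^{1/2}\,\nu^{1/2}\|\nabla\phi\|\,\mu^{1/2}\|\chi\|.
\]
Taking $\phi=\chi$ gives $\tn{\chi}^2\ge(1-2^{-1/2})(a(\chi,\chi)+\mu\|\chi\|^2)$, and \eqref{coer} follows. For \eqref{skew}, use $2(\cS\phi,\chi)=\mu(I_H\phi-\phi,\chi)-\mu(\phi,I_H\chi-\chi)$ and $\mu\le8\lambda$.
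\end{proof}

For large $\mu$ we will use the following \emph{lifting condition}, which is studied in section 6.
\begin{itemize}
\item[(L)] There is a linear map $L_h:V+V_h\to V_h$ with $I_HL_hv=I_Hv$ and $\|\nabla L_hv\|\le C_LH^{-1}\|I_Hv\|$.
\end{itemize}
By \eqref{interp}, it implies
\begin{equation}\label{L2lift}
\|L_hv\|\le(1+C_IC_L)\|I_Hv\|.
\end{equation}
Unless stated otherwise, constants $c,C,C_*$, etc.\ depend only on $\Omega$, $k$, the mesh regularity, the inf-sup constant, $C_I$, and $C_L$ when (L) is assumed. They do not depend on $\nu,\gamma,\mu,h,H,\dt,n$, or the solution.

\subsection{Additional preliminaries}

Let $t^n=n\dt$ and $u^n=u(t^n)$. For $1\le m\le6$, the BDF difference quotient and the extrapolation of order $m$ are
\[
Dv^n=\frac1\dt\sum_{j=0}^m\delta_jv^{n-j},\qquad\hat v^n=\sum_{j=1}^m(-1)^{j-1}\binom mjv^{n-j},
\]
where $\delta(\zeta)=\sum_{j=0}^m\delta_j\zeta^j=\sum_{j=1}^m(1-\zeta)^j/j$. By Taylor's theorem, for every $\dt$ and in any Hilbert norm,
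\begin{equation}\label{taylor}
\begin{gathered}
\|Du^n-u_t(t^n)\|\le C\dt^m\sup_t\|\partial_t^{m+1}u\|,\qquad\|u^n-\hat u^n\|\le\dt^m\sup_t\|\partial_t^mu\|,\\
\|Du^n\|\le C\sup_t\|u_t\|.
\end{gathered}
\end{equation}
These methods are strongly zero-stable and $A(\alpha)$-stable \cite[Chapter V]{HW}. That is, the only zero of $\delta$ in $|\zeta|\le1$ is the simple zero $\zeta=1$, and elsewhere in this disk $|\arg\delta(\zeta)|\le\pi-\alpha$ for some $\alpha>0$. Consequently
\begin{equation}\label{sector}
|\delta(\zeta)+z|\ge c\,(|1-\zeta|+z)\qquad\text{for }|\zeta|\le1,\ z>0.
\end{equation}

The following lemma holds for any symmetric operator $\cL\ge\lambda>0$ on a finite dimensional inner product space, with the norms defined from $\cL$ as above. Its proof uses G-stability, as in \cite{LRZ}, and the classical generating function method (see, e.g., \cite{Lubich,Savare}), both with exponential weights.

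\begin{lemma}\label{linear}
There are absolute constants $c_0\in(0,1]$ and $C$ with the following property. Let $\dt>0$ and
\begin{equation}\label{rate}
r=1+c_0\min\{\lambda\dt,1\}.
\end{equation}
Suppose $D\phi^n+\cL\phi^n+B^n\phi^n=g^n$ for $n\ge m$, where the operators $B^n$ are skew-symmetric if $m\le2$ and zero if $3\le m\le6$. Then for $n\ge m$,
\begin{equation}\label{lin1}
r^n\|\phi^n\|^2+\dt\sum_{j=m}^nr^j\tn{\phi^j}^2\le C\sum_{j<m}\|\phi^j\|^2+C\dt\sum_{j=m}^nr^j\tn{g^j}_*^2.
\end{equation}
In particular,
\begin{equation}\label{lin2}
\|\phi^n\|^2\le Cr^{-n}\sum_{j<m}\|\phi^j\|^2+C\lambda^{-1}\sup_j\tn{g^j}_*^2.
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{lin1} is at least $(1+\lambda\dt)r^n\|\phi^n\|^2$, and
\begin{equation}\label{geo}
\frac{1+\lambda\dt}{2\lambda}\le\dt\sum_{j\ge0}r^{-j}\le C\,\frac{1+\lambda\dt}{\lambda}.
\end{equation}
Hence \eqref{lin1} implies \eqref{lin2}.

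\emph{Orders $m\le2$.} Let $E^j=\|\phi^j\|^2$ if $m=1$, and $E^j=\frac12(\|\phi^j\|^2+\|2\phi^j-\phi^{j-1}\|^2)$ if $m=2$. The G-stability identity gives $2\dt(D\phi^j,\phi^j)\ge E^j-E^{j-1}$. Testing with $\phi^j$ removes $B^j$ and yields
\[
E^j-E^{j-1}+\dt\tn{\phi^j}^2\le\dt\tn{g^j}_*^2.
\]
Multiply by $r^j$ and sum:
\[
r^nE^n+\dt\sum_{j=m}^nr^j\tn{\phi^j}^2\le r^mE^{m-1}+(r-1)\sum_{j=m}^{n-1}r^jE^j+\dt\sum_{j=m}^nr^j\tn{g^j}_*^2.
\]
We have $E^j\le3(\|\phi^j\|^2+\|\phi^{j-1}\|^2)$, $r\le2$, and $r-1\le c_0\lambda\dt$. So the middle term on the right is at most $C\|\phi^{m-1}\|^2+9c_0\dt\sum_{j=m}^nr^j\tn{\phi^j}^2$, and the sum is absorbed if $c_0\le1/18$.

\emph{Orders $m\ge3$.} By diagonalizing, we may assume that $\cL$ is a number $\omega\ge\lambda$. Put $z=\omega\dt$. Since $\sqrt r-1\le c_0\min\{z,1\}$ and $\delta$ is a polynomial, for small $c_0$ the bound \eqref{sector} remains true on $|\zeta|\le\sqrt r$, with $c/2$ in place of $c$, for all six methods. Thus $s(\zeta)=(\delta(\zeta)+z)^{-1}=\sum_js_j\zeta^j$ is holomorphic near this closed disk. On its boundary, $|s(\sqrt re^{i\theta})|\le C(|\theta|+z)^{-1}$ for $|\theta|\le\pi$. We claim that
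\begin{equation}\label{sbounds}
\max_{|\zeta|=\sqrt r}|s(\zeta)|\le\frac Cz,\qquad\sum_jr^js_j^2\le\frac Cz,\qquad|s_j|\le Cr^{-j/2}.
\end{equation}
The first bound is clear, and the second follows from Parseval's identity. For the third, note that
\[
s(\zeta)-\frac1{1-\zeta+z}=\frac{1-\zeta-\delta(\zeta)}{(\delta(\zeta)+z)(1-\zeta+z)}
\]
is bounded by $C$ on the disk, because the numerator is $O(|1-\zeta|^2)$. Its coefficients are therefore $O(r^{-j/2})$. The coefficients of $(1-\zeta+z)^{-1}$ are $(1+z)^{-j-1}\le r^{-j/2}$.

Moving the starting values to the right side of the recurrence gives
\[
\phi^n=\sum_{j=m}^ns_{n-j}(\dt\,g^j+\pi^j),\qquad\pi^j=-\sum_{j-m<i\le m}\delta_i\phi^{j-i},
\]
where $\pi^j=0$ for $j\ge2m$. Let $\Gamma=\sum_{j=m}^nr^j|g^j|^2$ and $\Phi=\sum_{j<m}|\phi^j|^2$. The Cauchy-Schwarz inequality and the last two bounds in \eqref{sbounds} give
\[
r^n|\phi^n|^2\le C\dt^2z^{-1}\Gamma+C\Phi.
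\]
Parseval's identity and the first two bounds give
\[
\sum_{j=m}^nr^j|\phi^j|^2\le C\dt^2z^{-2}\Gamma+Cz^{-1}\Phi.
\]
Multiply the second estimate by $z$ and add the first. Since $\dt^2/z=\dt/\omega$, this is \eqref{lin1}.
\end{proof}

\section{First and second order IMEX-FEM schemes and their analysis}

We begin with the backward Euler and BDF2 schemes. With the nudging term (O), they are the two algorithms of \cite{LRZ}.

\begin{algorithm}\label{alg1}
Let $m\in\{1,2\}$, and let $v_h^0,\dots,v_h^{m-1}\in V_h$ be arbitrary. For $n\ge m$, find $(v_h^n,q_h^n)\in V_h\times Q_h$ such that for all $\chi\in X_h$,
\begin{equation}\label{scheme}
(Dv_h^n,\chi)+b(\hat v_h^n,v_h^n,\chi)+a(v_h^n,\chi)-(q_h^n,\nabla\cdot\chi)+a_\mu(v_h^n-u^n,\chi)=(f^n,\chi).
\end{equation}
\end{algorithm}

\begin{lemma}\label{wp}
For every $\dt>0$, Algorithm \ref{alg1} has a unique solution, and
\[
\|v_h^n\|^2\le Cr^{-n}\sum_{j<m}\|v_h^j\|^2+C\lambda^{-1}\sup_t\big(\nu^{-1}\|f\|_{-1}^2+\mu\|u\|^2\big).
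\]
\end{lemma}
\begin{proof}
By \eqref{coer}, each step is a coercive linear problem on $V_h$. The inf-sup condition then determines $q_h^n$. For the bound, apply \eqref{lin2} with $B^n=\cS+b(\hat v_h^n,\cdot,\cdot)$ and $g^n=(f^n,\cdot)+a_\mu(u^n,\cdot)$.
\end{proof}

To state the main result, we use the notation
\begin{gather*}
\cN=\sup_tN(u),\qquad U=\sup_t|(u,p)|_k,\qquad U'=\sup_t|(u_t,p_t)|_k,\\
\Theta=\sup_t\|\partial_t^mu\|+\lambda^{-1}\sup_t\|\partial_t^{m+1}u\|,\qquad E_0=\max_{j<m}\|u^j-v_h^j\|,
\end{gather*}
with suprema over all $t\ge0$, and
\[
\kappa=\begin{cases}1&\text{if $\mu\le2\mu_H$ or (L) holds},\\(\mu/\mu_H)^{1/2}&\text{otherwise},\end{cases}
\qquad\ell=\log\Big(2+\frac{\nu+\gamma}{\lambda h^2}\Big).
\]

\begin{theorem}\label{main}
There are constants $C_*$ and $C$ such that the following holds. Let $u,p$ solve \eqref{nse} with $U$ and $\Theta$ finite. Let $v_h^n$ be given by Algorithm \ref{alg1} with any $\dt>0$, and let $r$ be given by \eqref{rate}.
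\begin{enumerate}[(a)]
\item If $U'<\infty$ and
\begin{equation}\label{hyp}
\lambda\ge C_*\nu^{-1}\big(\cN^2+h^{2k-1}U^2\big),
\end{equation}
then for all $n$,
\[
\|u^n-v_h^n\|\le C\Big(r^{-n/2}E_0+h^{k+1}\big(\kappa U+\lambda^{-1}U'\big)+\dt^m\Theta\Big).
\]
\item If $\kappa=1$ and $\lambda\ge C_*\nu^{-1}(\cN^2+\ell h^{2k-1}U^2)$, then, with no assumption on $U'$, for all $n$,
\[
\|u^n-v_h^n\|\le C\Big(r^{-n/2}E_0+\ell^{1/2}h^{k+1}U+\dt^m\Theta\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Up to a term that vanishes with $h$, condition \eqref{hyp} says that $\mu\ge C\cN^2/\nu$ and $H\le c\nu/\cN$. Both are also required in \cite{LRZ}. Part (b) uses no more regularity of $u,p$ than \cite{LRZ} does.
\end{remark}

\begin{remark}
For Scott-Vogelius elements, $U=\sup_t\|u\|_{k+1}$ and $U'=\sup_t\|u_t\|_{k+1}$. Also $\lambda^{-1}\le\nu/(C_*\cN^2)$. So when $\kappa=1$, the bound in (a) has optimal order and contains neither $\mu$, the pressure, nor a negative power of $\nu$. The viscosity still enters the hypothesis \eqref{hyp}, and may enter the norms of $u$.
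\end{remark}

\begin{remark}
Under (L), the theorem includes the scheme with $\mu=\infty$. In that scheme $I_Hv_h^n=I_Hu^n$ is imposed, the nudging term is deleted, and \eqref{scheme} is tested on $V_h\cap\ker I_H$. Indeed, fix $h$ and $\dt$ and let $\mu\to\infty$ in case (S). By the theorem, each $v_h^n$ stays bounded. Dividing \eqref{scheme} by $\mu$ shows that any limit point has $I_H(v_h^n-u^n)$ orthogonal to $I_HV_h$, hence zero by (L). By induction on $n$, the iterates converge to the unique solution of the constrained scheme, and the estimates pass to the limit.
\end{remark}

The proof compares $v_h^n$ with a sequence $w^n\in V_h$, which we leave arbitrary at first. Write $\eta^n=u^n-w^n$ and $\phi^n=w^n-v_h^n$. Define the residual $\rho^n\in V_h$ by
\[
(\rho^n,\chi)=(Dw^n-u_t(t^n),\chi)-a(\eta^n,\chi)-a_\mu(\eta^n,\chi)+(p^n,\nabla\cdot\chi)\qquad\forall\chi\in V_h,
\]
and set
\[
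\cM=\cN+\sup_nN(\eta^n),\qquad G=\sup_{n\ge m}\Big(\tn{\rho^n}_*+\nu^{-1/2}\cM\big(\|\eta^n\|+\|u^n-\hat w^n\|\big)\Big).
\]

\begin{lemma}\label{compare}
There is a constant $C_1$ such that, if $\nu\lambda\ge C_1\cM^2$, then for all $\dt>0$ and $n\ge m$,
\begin{equation}\label{comp}
\|\phi^n\|^2+\frac{\dt}{1+\lambda\dt}\sum_{j=m}^nr^{j-n}\tn{\phi^j}^2\le Cr^{-n}\sum_{j<m}\|\phi^j\|^2+C\lambda^{-1}G^2.
\end{equation}
\end{lemma}
\begin{proof}
Subtract \eqref{scheme} from \eqref{nse} at time $t^n$. For $\chi\in V_h$ this gives
\begin{equation}\label{erreq}
(D\phi^n+\cL\phi^n+\cS\phi^n,\chi)+b(u^n,u^n,\chi)-b(\hat v_h^n,v_h^n,\chi)=(\rho^n,\chi).
\end{equation}
With $y^n=u^n-\hat v_h^n$, we have
\begin{equation}\label{split}
b(u^n,u^n,\chi)-b(\hat v_h^n,v_h^n,\chi)=b(u^n,\eta^n,\chi)+b(y^n,w^n,\chi)+b(\hat v_h^n,\phi^n,\chi)
\end{equation}
and
\begin{equation}\label{ybound}
\|y^n\|\le\|u^n-\hat w^n\|+\|\hat\phi^n\|.
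\end{equation}
So Lemma \ref{linear} applies with $B^n=\cS+b(\hat v_h^n,\cdot,\cdot)$ and $g^n=\rho^n-b(u^n,\eta^n,\cdot)-b(y^n,w^n,\cdot)$. Put $\beta=\cM(\nu\lambda)^{-1/2}$. Since $N(w^n)\le\cM$, the bounds \eqref{b4}, \eqref{b1} and \eqref{coer} give
\[
\tn{g^n}_*\le CG+C\beta\lambda^{1/2}\|\hat\phi^n\|.
\]
The lagged term is controlled by the dissipation at the earlier time levels, which is why $\dt$ need not be small. Indeed, by \eqref{coer} and $r\le2$,
\[
\lambda\sum_{j=m}^nr^j\|\hat\phi^j\|^2\le C\lambda\sum_{j<m}\|\phi^j\|^2+C\sum_{j=m}^nr^j\tn{\phi^j}^2.
\]
Together with \eqref{geo}, this bounds the right side of \eqref{lin1} by
\[
C(1+\beta^2\lambda\dt)\sum_{j<m}\|\phi^j\|^2+C(1+\lambda\dt)r^n\lambda^{-1}G^2+C\beta^2\dt\sum_{j=m}^nr^j\tn{\phi^j}^2.
\]
Since $\beta^2\le1/C_1$, the last term is absorbed when $C_1$ is large. Now divide by $(1+\lambda\dt)r^n$ and use $\tn{\phi^n}^2\ge\lambda\|\phi^n\|^2$.
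\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\xi(t)=u-R_h(u,p)$. Define
\[
w(t)=\begin{cases}R_h(u,p)+L_h\xi&\text{if $\mu>2\mu_H$ and (L) holds},\\R_h(u,p)&\text{otherwise}.\end{cases}
\]
In the first case $w$ has the same observations as $u$. The idea of using such a comparison function is from \cite{DLR}; see also \cite{Yu}. The map $(u,p)\mapsto\eta=u-w$ is linear and independent of time. So Lemma \ref{stokes}, \eqref{L2lift} and \eqref{inv} give
\begin{equation}\label{eta}
\|\eta\|+h\|\nabla\eta\|+h^{3/2}N(\eta)\le Ch^{k+1}U,\qquad\|\eta_t\|\le Ch^{k+1}U'.
\end{equation}
In particular, \eqref{hyp} implies the hypothesis of Lemma \ref{compare} if $C_*$ is large.

With $\tau^n=Du^n-u_t(t^n)$, the residual is
\begin{equation}\label{res}
\rho^n=P_h(\tau^n-D\eta^n)+\rho_0^n,\qquad(\rho_0^n,\chi)=(p^n,\nabla\cdot\chi)-a(\eta^n,\chi)-a_\mu(\eta^n,\chi).
\end{equation}
In the first case, $I_H\eta=0$ and $\rho_0^n=a(L_h\xi^n,\cdot)$. Since $\lambda=\mu_H/4$ in this case,
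\[
\tn{\rho_0^n}_*\le C(\nu+\gamma)^{1/2}H^{-1}\|I_H\xi^n\|\le C\lambda^{1/2}(1+\gamma/\nu)^{1/2}\|I_H\xi^n\|.
\]
In the second case $\rho_0^n=-a_\mu(\xi^n,\cdot)$, so $\tn{\rho_0^n}_*\le2\mu^{1/2}\|I_H\xi^n\|$, and $\mu\le8\kappa^2\lambda$. In both cases Lemma \ref{stokes} gives
\begin{equation}\label{res0}
\tn{\rho_0^n}_*\le C\kappa\lambda^{1/2}h^{k+1}U.
\end{equation}
Now use $\tn{g}_*\le\lambda^{-1/2}\|g\|$, $\nu^{-1/2}\cM\le C\lambda^{1/2}$, and $u^n-\hat w^n=u^n-\hat u^n+\hat\eta^n$. By \eqref{taylor} and \eqref{eta}--\eqref{res0},
\[
\lambda^{-1/2}G\le C\big(h^{k+1}(\kappa U+\lambda^{-1}U')+\dt^m\Theta\big).
\]
Lemma \ref{compare} and the triangle inequality prove (a).

(b) We modify $w$ so that $D\eta^n$ disappears from the residual. First we show that the spectrum of $\cL$ meets at most $C\ell$ of the intervals $[2^i\lambda,2^{i+1}\lambda)$, $i\ge0$. By the inverse inequality, $a(\chi,\chi)\le\Lambda\|\chi\|^2$ on $V_h$, with $\Lambda=C(\nu+\gamma)h^{-2}$. If $\mu\le2\mu_H$, the spectrum lies in $[\lambda,\Lambda+C\lambda]$, and the claim follows.

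Otherwise we are in case (S) and (L) holds. If $v\in V_h$ is orthogonal to $V_h\cap\ker I_H$, then it is orthogonal to $v-L_hv$. Hence $\|v\|\le\|L_hv\|\le C\|I_Hv\|$. The nonzero eigenvalues of $a_\mu$ on $V_h$ therefore lie in $[\mu/C,C\mu]$. By the min-max principle, adding $a$ raises each eigenvalue by at most $\Lambda$. So the spectrum of $\cL$ lies in $[\lambda,2\Lambda]\cup[\mu/C,2C\mu]$, and the claim follows again.

Keep $w,\eta$ as in (a), and let $\theta^n=w^n-P_hu^n=-P_h\eta^n$. Define $\psi^n\in V_h$ by
\[
D\psi^n+\cL\psi^n=\cL\theta^n\quad(n\ge m),\qquad\psi^j=0\quad(j<m).
\]
Let $\Pi_i$ be the spectral projection of $\cL$ for the $i$th interval. On its range $\cL\ge2^i\lambda$, and $\tn{\cL\Pi_i\theta^n}_*^2\le2^{i+1}\lambda\|\theta^n\|^2$. So \eqref{lin2}, with $2^i\lambda$ in place of $\lambda$, gives $\|\Pi_i\psi^n\|\le C\sup_j\|\theta^j\|$. Summing the squares over $i$, we get $\|\psi^n\|\le C\ell^{1/2}h^{k+1}U$.

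Now take $\tilde w^n=P_hu^n+\psi^n=w^n+\psi^n-\theta^n$ as the comparison sequence. By \eqref{inv},
\[
\|u^n-\tilde w^n\|+h^{3/2}N(u^n-\tilde w^n)\le C\ell^{1/2}h^{k+1}U,
\]
so Lemma \ref{compare} applies. The new residual is
\[
\rho^n+(D+\cL+\cS)(\psi^n-\theta^n)=P_h\tau^n+\rho_0^n+\cS(\psi^n-\theta^n).
\]
By \eqref{taylor}, \eqref{res0} and \eqref{skew}, the new value of $\lambda^{-1/2}G$ is at most $C(\ell^{1/2}h^{k+1}U+\dt^m\Theta)$. This proves (b).
\end{proof}

\begin{remark}
For Lipschitz $u$, a milder resolution condition is used in \cite{GNT,GN}, and it needs no time step restriction either. Theorem \ref{main}(a) holds, with $C$ multiplied by $1+\cN(\nu\lambda)^{-1/2}$, if \eqref{hyp} is replaced by
\[
\lambda\ge C_*\Big(\sup_t\|\nabla u\|_{L^\infty}+(\nu+\gamma)^{-1}\sup_t\|u\|_{L^\infty}^2+\nu^{-1}h^{2k-1}U^2\Big).
\]
The middle term is omitted for Scott-Vogelius elements. To see this, note that smallness of $\beta$ was needed only to absorb the terms $b(\phi^j,w^n,\chi)$ with $j\ge m$. They also satisfy
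\[
|b(\phi^j,w^n,\chi)|\le\|\nabla u^n\|_{L^\infty}\|\phi^j\|\|\chi\|+\tfrac12\|u^n\|_{L^\infty}\|\nabla\cdot\phi^j\|\|\chi\|+CN(\eta^n)\|\phi^j\|\|\nabla\chi\|,
\]
which is now a small multiple of $\tn{\phi^j}\,\tn{\chi}$. All other terms are estimated as before and acquire at most a factor $1+\beta$.
\end{remark}

\begin{remark}\label{nodal}
The proof uses \eqref{interp} only on $V_h$ and to bound $\|I_H\xi\|$ and $\|I_H\xi_t\|$ as in Lemma \ref{stokes}. By inverse inequalities, these bounds also hold for piecewise linear nodal interpolation on a shape regular, quasi-uniform mesh with $h\le H\le Ch$. So point values are covered when $H/h$ is bounded.
\end{remark}

\begin{remark}\label{singular}
The upper bound on $\mu$ in (O) cannot be dropped for general $I_H$. Take Scott-Vogelius elements with $h\ll H$, and $\psi\in V_h$ with $\|\psi\|=1$ supported in a ball of radius $H$ in $\Omega$. Being divergence-free, $\psi$ has mean zero, so $I_Hv=v-2(v,\psi)\psi$ satisfies \eqref{interp}. With zero starting values, the matrix of the first step on $V_h$ is symmetric. It is positive definite for $\mu=0$, and negative on $\psi$ for large $\mu$. Hence it is singular for some $\mu$.
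\end{remark}

\section{Extension to higher order temporal discretizations}

For $m\ge3$ the BDF methods are not A-stable, and skew-symmetry no longer makes a large convecting velocity harmless. We therefore truncate it, a familiar device for nonlinearities that are only locally Lipschitz. Fix $M>0$ with $M\ge2\sup_t\|u\|_{L^\infty}$. Let $Tv=v\min\{1,M/|v|\}$ be the pointwise projection onto the ball of radius $M$ in $\R^d$.

\begin{algorithm}\label{alg2}
Let $3\le m\le6$, and let $v_h^0,\dots,v_h^{m-1}\in V_h$ be arbitrary. For $n\ge m$, find $(v_h^n,q_h^n)\in V_h\times Q_h$ such that for all $\chi\in X_h$,
\[
(Dv_h^n,\chi)+b(T\hat v_h^n,v_h^n,\chi)+a(v_h^n,\chi)-(q_h^n,\nabla\cdot\chi)+a_\mu(v_h^n-u^n,\chi)=(f^n,\chi).
\]
\end{algorithm}

Each step is again one linear problem, uniquely solvable for every $\dt$ as in Lemma \ref{wp}.

\begin{theorem}\label{high}
In case (O), assume $\mu\le c_*\mu_H$ for a sufficiently small constant $c_*$. In case (S), no further assumption is made. Then Lemma \ref{compare} and Theorem \ref{main} hold for Algorithm \ref{alg2}, with $\cN+M$ in place of $\cN$.
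\end{theorem}

\begin{remark}
Without truncation, the periodic analogue of this theorem is false. Consider the Fourier-Galerkin scheme on the $2\pi$-periodic square, with $u=0$, $f=0$, and $I_H$ the projection onto low modes. It has the solutions $v^n=\dt^{-1}(\alpha^n,\mathrm{Re}(\beta^ne^{ix_1}))$, where
\[
\sum_j\delta_j\alpha^{n-j}+\mu\dt\,\alpha^n=0,\qquad\sum_j\delta_j\beta^{n-j}+\big(i\hat\alpha^n+(\nu+\mu)\dt\big)\beta^n=0.
\]
Since the method is not A-stable and $\delta(0)>0$, there are $\zeta_0$ with $0<|\zeta_0|<1$ and $\alpha\in\R$ such that $\delta(\zeta_0)=-i\alpha$. Start with $\alpha^j=\alpha$ and $\beta^j=\zeta_0^{-j}$. For each $n$, $\beta^n\to\zeta_0^{-n}$ as $\dt\to0$. So $\|v^n\|/E_0$ is not bounded uniformly in $n$ and $\dt$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{high}]
Equations \eqref{erreq} and \eqref{split} hold with $T\hat v_h^n$ in place of $\hat v_h^n$ and with $y^n=u^n-T\hat v_h^n$. Since $Tu^n=u^n$ and $T$ is $1$-Lipschitz, \eqref{ybound} is unchanged. We apply Lemma \ref{linear} with $B^n=0$, moving the skew-symmetric terms into $g^n$. By \eqref{b2}, \eqref{coer} and \eqref{skew},
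\[
\tn{b(T\hat v_h^n,\phi^n,\cdot)+\cS\phi^n}_*\le C\big(M(\nu\lambda)^{-1/2}+c_*^{1/2}\big)\tn{\phi^n}.
\]
For large $C_1$ and small $c_*$, this contribution is absorbed by the left side of \eqref{lin1}. The rest of the proof of Lemma \ref{compare}, and the proof of Theorem \ref{main}, did not use $m\le2$.
\end{proof}

\section{Long time accuracy in $H^1$}

Applied to the $L^2$ estimate, the inverse inequality would give the term $\dt^m/h$. We now remove the factor $1/h$, with no relation between $h$ and $\dt$. For $m\le2$, let $T$ denote the identity.

\begin{theorem}\label{H1}
Let $1\le m\le6$. Assume the hypotheses of Theorem \ref{main}(a), modified as in Theorem \ref{high} if $m\ge3$. Suppose also that $\kappa=1$, $h\le H$, $\lambda\ge1$, and $\sup_t\|\partial_t^mu\|_1<\infty$. Then for every $\dt>0$,
\[
\limsup_{n\to\infty}\|\nabla(u^n-v_h^n)\|\le C_u(h^k+\dt^m).
\]
Here $C_u$ may depend on $u,p,\nu,\gamma,M$, but not on $h,H,\dt,\mu$, or the starting values.
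\end{theorem}

\begin{proof}
Take $w$ from the proof of Theorem \ref{main}(a). Put $e^n=u^n-v_h^n$, $\varepsilon=h^k+\dt^m$, and $\sigma=\max\{h,\dt^{1/2}\}$. By \eqref{eta}, it suffices to bound $\|\nabla\phi^n\|$. From \eqref{taylor}, \eqref{eta}--\eqref{res0} and $1\le\lambda\le C_uh^{-2}$, we have
\[
G\le C_u(\lambda^{1/2}h^{k+1}+\dt^m)\le C_u\varepsilon.
\]
For a real sequence $x$, define
\[
[x]=\limsup_{n\to\infty}\Big(\dt\sum_{j=m}^nr^{j-n}|x^j|^2\Big)^{1/2}.
\]
This seminorm is unchanged by shifting the index or altering finitely many terms. It satisfies $\limsup|x^n|\le\dt^{-1/2}[x]$ and $[xy]\le[x]\limsup|y^n|$. If $\lambda\dt\ge1$, then \eqref{comp} gives $\limsup\tn{\phi^n}\le CG$, and we are done. So let $\lambda\dt<1$. Then $\dt<1$, and $[1]\le C\lambda^{-1/2}$ by \eqref{geo}.

\emph{Step 1: preliminary bounds.} By \eqref{comp},
\begin{equation}\label{pre}
\limsup\|\phi^n\|+[\tn{\phi}]\le C\lambda^{-1/2}G\le C_u(h^{k+1}+\dt^m)\le C_u\min\{\varepsilon,\sigma^2\}.
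\end{equation}
Every sequence $\chi^n\in V_h$ satisfies
\begin{equation}\label{twoinv}
\limsup\|\nabla\chi^n\|\le C_u\sigma^{-1}\big(\limsup\|\chi^n\|+[\tn{\chi}]\big).
\end{equation}
This follows from the inverse inequality if $\sigma=h$, and from \eqref{coer} if $\sigma=\dt^{1/2}$. Hence
\[
\limsup\|\nabla e^n\|\le C_u\sigma,\qquad[\|\nabla e\|]\le C_u\varepsilon.
\]
Next let $y^n=u^n-T\hat v_h^n$. Where the truncation is active, $|u^n-\hat v_h^n|\ge M/2$ and $|\nabla T\hat v_h^n|\le|\nabla\hat v_h^n|$. So for $m\ge3$, almost everywhere,
\[
|\nabla y^n|\le|\nabla(u^n-\hat v_h^n)|+4M^{-1}|u^n-\hat v_h^n|\,|\nabla u^n|.
\]
By H\"older's and Sobolev's inequalities and \eqref{taylor}, for every $m$,
\[
\|\nabla y^n\|\le C_u\|\nabla(u^n-\hat v_h^n)\|\le C_u(\dt^m+\|\nabla\hat e^n\|).
\]
Therefore $[\|\nabla y\|]\le C_u\varepsilon$.

\emph{Step 2: splitting the error.} Substitute $T\hat v_h^n=u^n-y^n$ and $v_h^n=u^n-e^n$ in the nonlinear term of the error equation. It becomes $D\phi^n+\cL\phi^n=g_1^n+g_2^n$, where
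\[
g_1^n=P_h\tau^n-\cS\phi^n-b(u^n,e^n,\cdot)-b(y^n,u^n,\cdot),\qquad g_2^n=\rho_0^n-P_hD\eta^n+b(y^n,e^n,\cdot).
\]
By \eqref{taylor}, \eqref{skew}, \eqref{b4}, \eqref{b1} and \eqref{pre},
\[
[\|g_1\|]\le C_u\big(\dt^m+\lambda^{1/2}[\tn{\phi}]+[\|\nabla e\|]+[\|\nabla y\|]\big)\le C_u\varepsilon.
\]
By \eqref{eta}, \eqref{res0} and \eqref{b3},
\[
[\tn{g_2}_*]\le C_u\big(\lambda^{1/2}h^{k+1}[1]+[\|\nabla y\|]\limsup\|\nabla e^n\|\big)\le C_u\sigma\varepsilon.
\]
Write $\phi=\phi_1+\phi_2$, where $D\phi_i^n+\cL\phi_i^n=g_i^n$ and $\phi_1$ has zero starting values. Applying \eqref{lin1} to $\cL^{1/2}\phi_1$ gives $\limsup\tn{\phi_1^n}\le C[\|g_1\|]\le C_u\varepsilon$. Applying \eqref{lin1} and then \eqref{twoinv} to $\phi_2$ gives $\limsup\|\nabla\phi_2^n\|\le C_u\sigma^{-1}[\tn{g_2}_*]\le C_u\varepsilon$.
\end{proof}

\section{Examples}

It remains to decide when $\kappa=1$ for all $\mu$. We first verify (L) for standard data. We then show that without it, large $\mu$ can reduce the order of accuracy.

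\subsection{Example 1: Cell averages and modal data}

\begin{theorem}\label{lift}
In each of the following cases, there are constants $c$ and $C_L$ such that (L) holds whenever $h\le cH$.
\begin{enumerate}[(i)]
\item $I_H$ is the $L^2$ projection onto piecewise constants on a shape regular, quasi-uniform simplicial mesh $\tau_H$. The elements are Scott-Vogelius, or they are Taylor-Hood and $\tau_h$ refines $\tau_H$.
\item $I_H$ is the projection onto the Stokes eigenfunctions with eigenvalue at most $H^{-2}$, and the elements are Scott-Vogelius.
\item $I_H$ is any fixed operator of finite rank satisfying \eqref{interp}, and the elements are Scott-Vogelius.
\end{enumerate}
The constants are independent of $h$. In (i) and (ii) they are also independent of $H$, while in (iii) they depend on $I_H$.
\end{theorem}

\begin{proof}
\emph{Reduction to a continuous lifting.} Suppose we have a finite dimensional space $Y\supset I_H(V+V_h)$ and a linear map $Z:Y\to V$ with
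\begin{equation}\label{Z}
I_HZy=y,\qquad\|\nabla Zy\|\le C_ZH^{-1}\|y\|.
\end{equation}
Then $J=I_HR_h^0Z$ maps $Y$ to itself, and $\|y-Jy\|\le CC_Z(h/H)\|y\|$ by Lemma \ref{stokes}. For small $h/H$, $J$ is invertible with $\|J^{-1}\|\le2$. Since $R_h^0$ does not increase $\|\nabla\cdot\|$, the map $L_h=R_h^0ZJ^{-1}I_H$ satisfies (L) with $C_L=2C_Z$.

In (ii) and (iii), take $Y=I_HV$. Let $Z$ be the identity in (ii), and any linear right inverse of $I_H$ in (iii).

\emph{Cell averages.} We construct $Z$ by equilibrating fluxes around vertices, a technique from a posteriori error analysis \cite{BS}. Let $\varphi_x$ be the hat function of a vertex $x$ of $\tau_H$, boundary vertices included. Let $Y$ be the space of piecewise constant fields $y$ with $(y,\nabla\varphi_x)=0$ for all $x$. For $v\in V+V_h$ we have $(I_Hv,\nabla\varphi_x)=-(\nabla\cdot v,\varphi_x)=0$; for Taylor-Hood elements this holds because $\varphi_x\in Q_h+\R$. Thus $Y\supset I_H(V+V_h)$.

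Given $y\in Y$, put $s_{K,x}=\int_Ky\cdot\nabla\varphi_x$ for each cell $K$ and each vertex $x$ of $K$. Then
\[
\sum_{K\ni x}s_{K,x}=0,\qquad\sum_{x\in K}s_{K,x}=0,\qquad|s_{K,x}|\le CH^{d/2-1}\|y\|_{L^2(K)}.
\]
The cells containing $x$ are connected through interior faces containing $x$. By the first identity, we can solve along a spanning tree for numbers $s_{K,F,x}$, indexed by the faces $F\ni x$ of $K$, with
\[
\sum_Fs_{K,F,x}=s_{K,x},\qquad|s_{K,F,x}|\le\sum_{K'\ni x}|s_{K',x}|.
\]
These numbers vanish for boundary faces and change sign across interior faces.

For an interior face $F$ with unit normal $n_F$, let $z_F=n_F\,\pi_F\prod_{x\in F}\varphi_x$. Here $\pi_F$ is the unique element of $\mathrm{span}\{\varphi_x:x\in F\}$ for which
\[
\int_F(z_F\cdot n_K)\varphi_x=s_{K,F,x}\qquad\text{for all vertices $x$ of $F$},
\]
where $n_K$ is the outward normal of either cell $K$ adjacent to $F$. The field $z_F$ is supported in these two cells and vanishes on all other faces. By scaling, $z_1=\sum_Fz_F\in X$ satisfies $\|\nabla z_1\|\le CH^{-1}\|y\|$. By construction, $\int_{\partial K}(z_1\cdot n_K)\varphi_x=s_{K,x}$.

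Summing over $x\in K$ gives $\int_K\nabla\cdot z_1=0$. Bogovskii's operator on each cell \cite[Section III.3]{Galdi} therefore provides $z_2$ with $z_2|_K\in H^1_0(K)^d$, $\nabla\cdot z_2=\nabla\cdot z_1$, and $\|\nabla z_2\|\le C\|\nabla z_1\|$. Then $Zy=z_1-z_2$ lies in $V$, depends linearly on $y$, and satisfies
\[
\int_KZy\cdot\nabla\varphi_x=\int_{\partial K}(z_1\cdot n_K)\varphi_x=\int_Ky\cdot\nabla\varphi_x.
\]
The vectors $\nabla\varphi_x|_K$ span $\R^d$, so $I_HZy=y$. This proves \eqref{Z}.
\end{proof}

\subsection{Example 2: Loss of accuracy under strong nudging}

Divide $\Omega=(0,1)^2$ into squares of side $h$, and cut each along the diagonal parallel to $(1,1)$. Call this mesh $\tau_H$, with $H=h$, and let $I_H$ be the $L^2$ projection onto piecewise constants on $\tau_H$. We use $(P_2,P_1^{disc})$ Scott-Vogelius elements on the barycentric refinement of $\tau_H$, which are inf-sup stable \cite{AQ}. These elements, with piecewise constant data on the unrefined mesh, are also the choice in the cylinder computation of \cite{LRZ}, where $\mu$ is moderate.

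\begin{theorem}\label{lock}
Fix $\nu>0$. There are a smooth force $f$, a steady solution $u\in C_c^\infty(\Omega)^2$, $p=0$ of \eqref{nse}, and constants $A,c,h_0>0$ with the following property. If $h\le h_0$ and $\mu\ge Ah^{-4}$, then for every $\dt$ and all starting values, Algorithm \ref{alg1} satisfies
\[
\limsup_{n\to\infty}\|u-v_h^n\|\ge ch^2.
\]
\end{theorem}

\begin{remark}
For the same problem with $C\le\mu\le2\mu_H$, Theorem \ref{main} gives a long time error $O(h^3)$. For $\mu=Ah^{-4}$ it gives $O(h^2)$, since $(\mu/\mu_H)^{1/2}$ is then of order $h^{-1}$. So the factor $(\mu/\mu_H)^{1/2}$ is attained, and no optimal bound uniform in $\mu$ follows from \eqref{interp} alone.
\end{remark}

\begin{proof}[Proof of Theorem \ref{lock}]
Constants in this proof may depend on $u$ and $\nu$. We have $V_h=\curl S_h$, where $S_h\subset H^2_0(\Omega)$ is the Hsieh-Clough-Tocher space of $C^1$ piecewise cubics \cite{JLMNR}. Its degrees of freedom are the values and gradients at the vertices of $\tau_H$ and the normal derivatives at the edge midpoints. The corresponding interpolant $\Pi$ satisfies $\|\nabla(\psi-\Pi\psi)\|\le Ch^3$ for smooth $\psi$ \cite[Section 6.1]{Ciarlet}.

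Let $\langle\varphi\rangle_E$ be the mean of $\varphi$ over an edge $E$ of $\tau_H$. By the divergence theorem, the mean of $\nabla\varphi$ over a triangle $K$ is the gradient of the affine function with the same three edge means. Hence, with two-sided bounds,
\begin{equation}\label{CR}
\big|(I_H\curl\varphi)|_K\big|\simeq h^{-1}\max_{E,E'\subset\partial K}|\langle\varphi\rangle_E-\langle\varphi\rangle_{E'}|.
\end{equation}
Let $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$, and $\partial_j=e_j\cdot\nabla$. On an edge $E=[x,x+he_j]$, the corrected trapezoidal rule and its error formula give, for $s\in S_h$ and smooth $\psi$,
\begin{align}
\langle s\rangle_E&=\tfrac12\big(s(x)+s(x+he_j)\big)-\tfrac h{12}\big(\partial_js(x+he_j)-\partial_js(x)\big),\label{trap}\\
\langle\psi-\Pi\psi\rangle_E&=\tfrac{h^4}{720}\,\partial_j^4\psi(x)+O(h^5).\label{EM}
\end{align}
Fix a nonzero $\theta\in C_c^\infty(\Omega)$, and set
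\[
\psi=(\partial_1\partial_2+\partial_2\partial_3+\partial_3\partial_1)\theta,\qquad u=\curl\psi,\qquad f=u\cdot\nabla u-\nu\Delta u.
\]

\emph{Step 1: a close fit to the data forces a large error.} We show that for small $h$,
\begin{equation}\label{tradeoff}
\|u-v\|+h^{-1}\|I_H(u-v)\|\ge c_1h^2\qquad\forall v\in V_h.
\end{equation}
Let $\alpha=(\partial_1^4-\partial_2^4)\psi$. Taking Fourier transforms shows that $\alpha\ne0$. Write $E_j^\pm$ for the edge from $x$ to $x\pm he_j$, and define
\[
\mathcal F(\varphi)=h^2\sum_x\alpha(x)\Big(\langle\varphi\rangle_{E_1^+}+\langle\varphi\rangle_{E_1^-}-\langle\varphi\rangle_{E_2^+}-\langle\varphi\rangle_{E_2^-}\Big),
\]
where the sum runs over the interior vertices of $\tau_H$. The edges $E_1^+$ and $E_2^-$ belong to one triangle, and so do $E_1^-$ and $E_2^+$. So \eqref{CR} gives
\[
|\mathcal F(\varphi)|\le Ch\|I_H\curl\varphi\|.
\]
For $s\in S_h$, by \eqref{trap}, the bracket in $\mathcal F(s)$ equals
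\[
\sum_{j=1}^2(-1)^{j-1}\Big(\tfrac12\big(s(x+he_j)+s(x-he_j)\big)-\tfrac h{12}\big(\partial_js(x+he_j)-\partial_js(x-he_j)\big)\Big).
\]
Summation by parts moves the differences onto $\alpha$, where they are $O(h^2)$. With the inverse and Poincar\'e inequalities, we get
\[
|\mathcal F(s)|\le Ch^4\sum_x\big(|s(x)|+|\nabla s(x)|\big)\le Ch^2\|\nabla s\|.
\]
Finally, \eqref{EM} gives $\mathcal F(\psi-\Pi\psi)=h^4\|\alpha\|^2/360+O(h^5)$. For $v=\curl s$ we conclude that
\[
ch^4\le|\mathcal F(\psi-s)|+|\mathcal F(s-\Pi\psi)|\le Ch\|I_H(u-v)\|+Ch^2\big(\|u-v\|+h^3\big),
\]
and \eqref{tradeoff} follows.

\emph{Step 2: a close fit exists.} Let $P=\partial_1\partial_2\partial_3$, and let $P_j$ be this product with $\partial_j$ omitted. Define
\[
W_j=3P_jP\theta-\partial_j^3\psi,\qquad j=1,2,3.
\]
Since $\sum_j\partial_j=0$, we have $\sum_j\partial_j^3=3P$. Also $\sum_jP_j\theta=\psi$. Hence $\sum_jW_j=0$, so the field $W=(W_1,W_2)$ satisfies $W\cdot e_j=W_j$ for all three $j$. Moreover $\partial_j^4\psi+\partial_jW_j=3P^2\theta$ does not depend on $j$.

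Let $s\in S_h$ have the degrees of freedom of $\Pi\psi$, except that $\nabla s(x)=\nabla\psi(x)+\frac{h^2}{60}W(x)$ at each vertex. By \eqref{trap} and \eqref{EM}, for $E=[x,x+he_j]$,
\[
\langle\psi-s\rangle_E=\tfrac{h^4}{720}\big(\partial_j^4\psi+\partial_jW_j\big)(x)+O(h^5)=\tfrac{h^4}{240}P^2\theta(x)+O(h^5).
\]
So the three edge means on any triangle differ by $O(h^5)$. Put $w=\curl s$. By \eqref{CR}, the bound $\|\nabla(s-\Pi\psi)\|\le Ch^2$, and \eqref{inv},
\[
\|I_H(u-w)\|\le Ch^4,\qquad\|u-w\|\le Ch^2,\qquad\|\nabla(u-w)\|\le Ch,\qquad N(u-w)\le C.
\]

\emph{Step 3: the scheme fits the data closely.} Let $A\ge1$, and apply Lemma \ref{compare} with $w^n=w$. Its hypothesis holds for small $h$, because $\lambda\ge ch^{-2}$. Step 2 gives $G\le C(h+\mu^{1/2}h^4)$. By \eqref{comp} and the lower bound in \eqref{geo},
\[
\liminf_{n\to\infty}\mu\|I_H\phi^n\|^2\le\liminf_{n\to\infty}\tn{\phi^n}^2\le CG^2.
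\]
Therefore
\[
\liminf_{n\to\infty}h^{-1}\|I_H(u-v_h^n)\|\le C(\mu^{-1/2}+h^3)\le C(A^{-1/2}+h)h^2.
\]
For large $A$ and small $h$ this is at most $c_1h^2/2$. The theorem now follows from \eqref{tradeoff}.
\end{proof}

\section{Conclusions and Future Directions}

Once the data resolve the flow and the nudging is strong enough, the IMEX-FEM schemes reach optimal accuracy in $L^2$ and $H^1$ from any start and with any time step. With a truncated convecting velocity, this extends to BDF orders up to six. Whether $\mu$ may be taken arbitrarily large depends on how the data relate to the discrete velocity space. It may for cell averages when $h\le cH$, while for $H=h$ a full order can be lost.

Some questions remain. We have not treated point values with $H/h$ unbounded, or nonconvex domains. We do not know whether the logarithm in Theorem \ref{main}(b) is needed. It would also be useful to know explicit values of $c$ in Theorem \ref{lift} for particular elements.

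\end{document}
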